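# MISO with Random Reshuffling: Large Steps, Acceleration, and Optimal Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qian, Sailanbayev, Mishchenko and Richtárik proved that MISO with independent sampling needs $O((n+\kappa)\log(1/\epsilon))$ component gradients. For random reshuffling, the best known bound for MISO is $O(n\kappa\log(1/\epsilon))$. We close this gap without changing the method. We also show that, for $n\gg\kappa$, reshuffled MISO is faster than independently sampled MISO by a factor of order $\log(n/\kappa)$. We then give an accelerated variant that uses one shuffled pass per epoch and attains the optimal linear rate for all $n$ and $\kappa$. An adaptive version attains this rate without knowing the strong convexity constant.

## 1. Problem and previous results

We minimize $f=\frac1n\sum_{i=1}^nf_i$, with $n\ge2$, on a real Hilbert space. As in [1], each $f_i$ is convex and $L$-smooth, and only $f$ is assumed $\mu$-strongly convex. Let $x^*$ be the minimizer, $f^*=f(x^*)$, $\kappa=L/\mu$ and $0<\epsilon\le\frac12$. *Cost* means the number of component gradients evaluated.

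MISO, also called Finito [2,3], stores vectors $z_i=\phi_i-\gamma\nabla f_i(\phi_i)$ and their mean $x$. A step chooses an index $i$ and sets
$$z_i\leftarrow x-\gamma\nabla f_i(x),\qquad x\leftarrow\frac1n\sum_jz_j .$$
Under *random reshuffling* (RR), each epoch of $n$ steps follows a fresh uniform permutation. Define
$$\mathcal E_0=\|x^0-x^*\|^2+\frac1{n^2}\sum_i\|z_i^0-x^*+\gamma\nabla f_i(x^*)\|^2,$$
$$\rho=\log\Big(1+\sqrt{n/\kappa}\Big),\qquad \mathcal C(\epsilon)=n+\frac n\rho\log\frac1\epsilon .$$
For $\kappa\ge n$, $\mathcal C(\epsilon)$ has order $\sqrt{n\kappa}\log(1/\epsilon)$. For $\kappa\le n$, it has order $n+n\log(1/\epsilon)/(1+\log(n/\kappa))$.

**Independent sampling.** With single samples and $\gamma\asymp n/L$, the main strongly convex theorem of [1] gives $\mathbb E\|x-x^*\|^2\le\epsilon\mathcal E_0$ at cost $O((n+\kappa)\log(1/\epsilon))$. Accelerated methods that know $\mu$ replace $\kappa$ by $\sqrt{n\kappa}$ [4,5,6]. Methods that combine independent samples with full gradients gain the factor $\log(n/\kappa)$ when $n\gg\kappa$ [7,8]. Restart schemes for a misspecified $\mu$ are studied in [9].

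**Reshuffling.** The Finito paper [3, §3] reports that RR works "spectacularly well" and that there is "no theory to support this case". The best bounds I know for methods that work in passes are below, with the factor $\log(1/\epsilon)$ omitted.

| Method | Cost | Extra conditions |
|---|---|---|
| Cyclic or RR MISO [10,11] | $n\kappa$ | $\gamma=O(1/L)$, each $f_i$ strongly convex |
| RR-SVRG [12] | $n\kappa$ | $n\gtrsim\kappa$ |
| RR-SVRG [12] | $\sqrt n\,\kappa^{3/2}$ | $n$ large, each $f_i$ strongly convex |
| Nesterov's full-gradient method | $n\sqrt\kappa$ | none |

Shamir [13] treats SVRG for least squares when one permutation suffices. Huang et al. [11] explicitly leave open the gap between RR and independent sampling.

Recently Liu [14] proved that plain SGD with RR tolerates steps of order $1/L$. His theorem can be applied to the inner loop of SVRG to obtain the unaccelerated rate, and Catalyst [15] would accelerate that with logarithmic losses. It does not apply to MISO, whose update under RR has an expansive drift.

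## 2. New results

**Theorem 1 (MISO, unchanged).** Run MISO with RR. If $s\ge0$ and
$$\gamma L\ge1,\qquad 400s\le\gamma\mu,\qquad 20000(1+s)^2\gamma L\le n,$$
then after $t$ epochs
$$\mathbb E\|x^{tn}-x^*\|^2\le3116\,(1+s)^{1-t}\mathcal E_0. \tag{1}$$
Moreover, for every $n\ge2$, the accuracy $\mathbb E\|x-x^*\|^2\le\epsilon\mathcal E_0$ is reached at the following costs.

- (a) The cost is $O((n+\kappa)\log(1/\epsilon))$ with $\gamma=n/(80000L)$, which does not depend on $\mu$.
- (b) If $\kappa\le n$, the cost is $O(\mathcal C(\epsilon))$ with a suitable $\gamma$.

**Accelerated shuffled MISO.** Given $s>0$, put
$$\theta=\frac{2s}{1+2s},\qquad \eta=\frac1{140s(1+s)L},\qquad\gamma=n\eta .$$
Initialize $x=w=x^0$ and $g_i=\nabla f_i(x^0)$. Each epoch has three steps.

1. Set $x_0=x$, freeze $\bar g=\frac1n\sum_ig_i$, and draw a uniform permutation $(\pi_0,\dots,\pi_{n-1})$.
2. For $k=0,\dots,n-1$, with $i=\pi_k$, set
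$$p_k=x_k-\eta\bar g,\qquad y_k=\theta p_k+(1-\theta)w,$$
$$x_{k+1}=p_k-\eta(\nabla f_i(y_k)-g_i),\qquad g_i\leftarrow\nabla f_i(y_k).$$
3. Set $w\leftarrow\frac1n\sum_ky_k$, and then $x\leftarrow(x_n+sw)/(1+s)$.

This has the form of MISO: $x_k$ is the mean of a table whose entry $x_0-\gamma(g_i-\bar g)$ is replaced by $x_0-\gamma\nabla f_i(y_k)$. Each epoch costs exactly $n$ gradients.

**Theorem 2 (optimal rate).** Let $s_*>0$ solve $280s_*^2(1+s_*)=n/\kappa$. For every $0<s\le s_*$, after $t$ epochs,
$$\mathbb Ef(w)-f^*\le2(1+s)^{-t}\big(f(x^0)-f^*\big).$$
Also $\log(1+s_*)\ge\rho/17$. Hence, with $s=s_*$, relative error $\epsilon$ costs $O(\mathcal C(\epsilon))$ for all $n$ and $\kappa$.

**Theorem 3 (unknown $\mu$).** The procedure of Section 6 uses only passes of gradient evaluations. Its inputs are $x^0$, $L$ and $\delta\in(0,1)$. With probability at least $1-\delta$, simultaneously for all $\epsilon$, its output satisfies $f(\hat x)-f^*\le\epsilon(f(x^0)-f^*)$ after cost $O(\mathcal C(\epsilon\delta/\kappa))$.

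The following lower bounds are essentially known [3,4,7]. Short proofs are included.

**Proposition 4.** Let $\kappa\ge2$.

- (a) There is an instance and a constant $c>0$ such that MISO with independent uniform sampling satisfies $\mathbb E\|x^{tn}-x^*\|^2\ge c\,4^{-t}$ for all $t$ and all $\gamma$.
- (b) There is an instance on which every method whose queries and output lie in $x^0$ plus the span of earlier gradients satisfies $\|x-x^*\|^2\ge e^{-12\rho t}\|x^0-x^*\|^2$ after $tn$ gradients, for any rule of choosing indices.

**Comparison.**

- Theorem 1(a) closes the gap left in [11] for smooth strongly convex problems.
- Theorem 1(b) gives a rate that independently sampled MISO cannot attain with any stepsize. This proves a speed-up from reshuffling, as observed in [3].
- Theorem 2 is optimal among span methods, up to a constant in the exponent. At $\kappa=n$, it lowers the best entry of the table from $n^{3/2}$ to $n$.
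- Theorem 3 keeps the main advantage of [1], independence of $\mu$, at the optimal rate. I know of no earlier method with this guarantee in all regimes, under any sampling rule. The impossibility result of [16] concerns oblivious methods, whereas ours is adaptive.

The constants are not optimized, and those in Theorem 1 are far larger than those in [1]. I do not treat the minibatch or nonconvex results of [1].

**Conventions.** In Sections 3–5 we translate so that $x^*=0$ and $f^*=0$. Thus $f(x)\ge\frac\mu2\|x\|^2$. For a convex $\ell$-smooth function $h$ we use the standard inequality
$$h(b)\ge h(a)+\langle\nabla h(a),b-a\rangle+\frac1{2\ell}\|\nabla h(a)-\nabla h(b)\|^2, \tag{2}$$
and the nonexpansiveness of $I-\eta\nabla h$ for $0\le\eta\ell\le2$. Sums over $k$ run from $0$ to $n-1$.

## 3. One shuffled pass

The next lemma bounds the bias of RR by the size of the steps actually taken. It uses the coupling idea of Nagaraj, Jain and Netrapalli [17]. As in [14], no bound on the gradients is assumed.

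**Lemma 5.** Let $h_1,\dots,h_n$ be convex and $\ell$-smooth, with mean $h$. Fix vectors $p_0,c$, a number $\alpha\in[0,1/n]$, and $\eta>0$ with $\eta\ell\le1/70$. For a uniform permutation $\pi$, let
$$v_k=\nabla h_{\pi_k}(p_k),\qquad p_{k+1}=(1+\alpha)p_k-\eta v_k+c .$$
Put $V=\frac1n\sum_k\mathbb E\|v_k\|^2$ and $b_k=\max\{0,\mathbb Eh(p_k)-\mathbb Eh_{\pi_k}(p_k)\}$.

- (i) For $j\le k$, the pairs $(\pi_k,p_j)$ and $(\pi_j,p_j)$ have the same law.
- (ii) We have $\frac1n\sum_kb_k\le3\eta V$. If $\alpha=0$, the bound improves to $\frac32\eta V$.
- (iii) If $\alpha=0$, then for any fixed vectors $c_1,\dots,c_n$,
$$\Big(\frac1{n^2}\sum_{i,k}\mathbb E\|\nabla h_i(p_k)-c_i\|^2\Big)^{1/2}\le\Big(\frac1n\sum_k\mathbb E\|v_k-c_{\pi_k}\|^2\Big)^{1/2}+2\eta\ell\sqrt V .$$

*Proof.* The point $p_j$ depends only on $\pi_0,\dots,\pi_{j-1}$, which gives (i).

Let $p_k+\zeta_{jk}$ be the $k$-th iterate when entries $j$ and $k$ of $\pi$ are swapped. The swapped permutation is uniform, so
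$$(\pi_j,p_k)\ \text{ has the same law as }\ (\pi_k,p_k+\zeta_{jk}). \tag{3}$$
For $j\ge k$ we have $\zeta_{jk}=0$.

For $j<k$, the two runs agree up to time $j$. At time $j+1$ they differ by $\eta(\nabla h_{\pi_j}(p_j)-\nabla h_{\pi_k}(p_j))$. They then apply the same $(1+\alpha)$-Lipschitz maps until time $k$. Write $V_j=\mathbb E\|v_j\|^2$ and $\Gamma=(1+\alpha)^n\le e$. By (i),
$$\mathbb E\|\zeta_{jk}\|^2\le4\Gamma^2\eta^2V_j. \tag{4}$$

By (3), $\mathbb Eh(p_k)=\frac1n\sum_j\mathbb Eh_{\pi_k}(p_k+\zeta_{jk})$. Smoothness, Cauchy–Schwarz and (4) give
$$b_k\le\frac1n\sum_{j<k}\Big(2\Gamma\eta\sqrt{V_jV_k}+2\Gamma^2\eta^2\ell V_j\Big).$$
Since $2\sqrt{V_jV_k}\le V_j+V_k$, we get $\frac1n\sum_kb_k\le(\Gamma+2\Gamma^2\eta\ell)\eta V$. This proves (ii).

By (3), the square of the left side of (iii) equals
$$\frac1{n^2}\sum_{j,k}\mathbb E\|\nabla h_{\pi_k}(p_k+\zeta_{jk})-c_{\pi_k}\|^2 .$$
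Minkowski's inequality, smoothness and (4) now give (iii). ∎

## 4. Proof of Theorem 1

Assume the three hypotheses of (1). Put $\eta=\gamma/n$ and $\omega=\eta L$. Then
$$n\ge20000,\qquad 1/n\le\omega,\qquad(1+s)^2\omega\le1/20000 .$$
Condition on the table $(z_i)$ at the start of an epoch. Write $x_0,\dots,x_n$ for the iterates of that epoch. Define
$$h_i(x)=f_i(x)-\gamma^{-1}\langle x_0-z_i,x\rangle,\qquad u_k=x_k-x_0,\qquad v_k=\nabla h_{\pi_k}(x_k).$$
The mean of the $h_i$ is $f$. Each table entry is unchanged until its index is visited, so
$$\Delta_k:=x_{k+1}-x_k=u_k/n-\eta v_k .$$
Thus Lemma 5 applies with $\alpha=1/n$, $c=-x_0/n$ and $\ell=L$.

Set
$$a_k=\mathbb Eh_{\pi_k}(x_k),\qquad F_k=\mathbb Ef(x_k),\qquad G_k=\frac\gamma L\,\mathbb E\|\nabla f_{\pi_k}(x_k)-\nabla f_{\pi_k}(0)\|^2 .$$
Let $F$, $G$ and $U$ be the averages over $k$ of $F_k$, $G_k$ and $\mathbb E\|u_k\|^2$. Let $N=\gamma\eta V$ and $R=2\gamma F+G+U$. Lemma 5(ii) and the formula for $\Delta_k$ give
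$$\eta\sum_kb_k\le3N,\qquad\sum_k\mathbb E\|\Delta_k\|^2\le2N+2U/n. \tag{5}$$

### Step 1: distance to the minimizer

By (2) and $\mathbb Eh_{\pi_k}(0)=0$,
$$\mathbb E\langle v_k,x_k\rangle\ge F_k-b_k+G_k/(2\gamma).$$
Put $\xi_k=2\eta b_k+\mathbb E\|\Delta_k\|^2$, so that $\sum_k\xi_k\le8N+2U/n$. Then
$$\mathbb E\|x_{k+1}\|^2\le\mathbb E\|x_k\|^2+\frac2n\mathbb E\langle u_k,x_k\rangle-\frac{2\gamma F_k+G_k}n+\xi_k. \tag{6}$$

We use (6) in two ways. First substitute $2\langle u_k,x_k\rangle=\|u_k\|^2+\|x_k\|^2-\|x_0\|^2$. This gives a recursion for $\mathbb E\|x_k\|^2-\|x_0\|^2$ with multiplier $1+1/n$. Unrolling it produces weights in $[1,e]$, so
$$\mathbb E\|x_n\|^2\le\|x_0\|^2-2\gamma F-G+3U+22N. \tag{7}$$

Second, substitute $2\langle u_k,x_k\rangle\le\|u_k\|^2/(\gamma\mu)+2\gamma f(x_k)$. Sum (6) from $k=j$ to $n-1$, use $\mathbb E\|x_j\|^2\le2F_j/\mu$, and average over $j$. This gives
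$$\mathbb E\|x_n\|^2\le\frac R{\gamma\mu}+8N+2\omega R. \tag{8}$$

### Step 2: a Moreau envelope pays for the drift

The term $3U$ in (7) comes from the drift $u_k/n$ and carries no small factor. To absorb it, define
$$M(x)=\min_q\{\gamma f(q)+12\|x-q\|^2\},\qquad 0\le M(x)\le12\|x\|^2 .$$
We claim that
$$\mathbb EM(x_n)\le M(x_0)-U/4+96N. \tag{9}$$
Moreau envelopes serve as potentials in [18]. The moving comparison point below is inspired by [19].

Let $q_0$ attain $M(x_0)$, let $\Lambda_0=f(q_0)$, and put $\beta_k=12(1+k/n)$. Define $q_{k+1}$ and $\Lambda_{k+1}$ by
$$q_{k+1}-q_k=\frac{\beta_{k+1}}n(x_k-q_{k+1}),\qquad\Lambda_{k+1}-\Lambda_k=\frac{\beta_{k+1}}n(a_k-\Lambda_{k+1}).$$
Then $q_{k+1}$ is a convex combination of $q_0,x_0,\dots,x_k$ with deterministic weights, and each $x_j$ has weight at most $24/n$. The number $\Lambda_{k+1}$ is the same combination of $f(q_0),a_0,\dots,a_k$. Jensen's inequality, Lemma 5(i) and (5) give
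$$\mathbb Eh_{\pi_k}(q_{k+1})\le\Lambda_{k+1},\qquad\gamma\,\mathbb Ef(q_n)\le\gamma\Lambda_n+72N. \tag{10}$$

Let $d_k=n(q_{k+1}-q_k)$, $D=\frac1n\sum_k\mathbb E\|d_k\|^2$ and $r_k=x_k-q_k$. By convexity and (10),
$$\eta\,\mathbb E\langle v_k,d_k\rangle\ge\eta\beta_{k+1}(a_k-\Lambda_{k+1})=\gamma(\Lambda_{k+1}-\Lambda_k). \tag{11}$$
Writing $\beta=\beta_{k+1}$, we have $r_k=(1/\beta+1/n)d_k$ and $r_{k+1}=d_k/\beta+\Delta_k$. Therefore
$$\frac\beta2\|r_{k+1}\|^2-\frac{\beta_k}2\|r_k\|^2\le\frac1n\Big(\frac6{\beta^2}-\frac{\beta_k}\beta\Big)\|d_k\|^2+\langle d_k,\Delta_k\rangle+12\|\Delta_k\|^2 .$$
The bracket is at most $-\frac{23}{24}+\frac1n$. Summing over $k$ and using (11),
$$\gamma\Lambda_n+12\mathbb E\|r_n\|^2\le\gamma f(q_0)+6\|r_0\|^2-\Big(\frac{23}{24}-\frac1n\Big)D+\frac1n\sum_k\mathbb E\langle d_k,u_k\rangle+12\sum_k\mathbb E\|\Delta_k\|^2. \tag{12}$$

Next observe that
$$u_k=\frac{d_k}{\beta_{k+1}}+(q_{k+1}-q_0)-r_0,\qquad\mathbb E\|q_{k+1}-q_0\|^2\le\frac{k+1}nD. \tag{13}$$
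The three summands of $u_k$ contribute to $\frac1n\sum_k\mathbb E\langle d_k,u_k\rangle$ as follows.

- The first contributes at most $D/12$.
- The second contributes $\frac12\mathbb E\|q_n-q_0\|^2+\frac D{2n}\le(\frac12+\frac1{2n})D$.
- The third contributes $-\mathbb E\langle q_n-q_0,r_0\rangle\le D/12+3\|r_0\|^2$.

Insert these bounds in (12). Using (5), (10) and $\frac7{24}-\frac3{2n}\ge\frac14$, we obtain
$$\mathbb EM(x_n)\le M(x_0)-\big(D/4+3\|r_0\|^2\big)+96N+24U/n .$$
By (13) and Minkowski's inequality,
$$\sqrt U\le\Big(\frac1{12}+\sqrt{\frac{n+1}{2n}}\Big)\sqrt D+\|r_0\|\le0.8\sqrt D+\|r_0\| .$$
Cauchy–Schwarz then gives $U\le3(D/4+3\|r_0\|^2)$. Since $24/n\le1/12$, claim (9) follows.

### Step 3: the table

The vectors $e_i=z_i+\gamma\nabla f_i(0)$ have mean $x_0$. Let
$$T=\frac1{n^2}\sum_i\|e_i-x_0\|^2 ,$$
and let $e_i^+$ and $T^+$ be the corresponding quantities at the start of the next epoch. For $i=\pi_k$,
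$$\gamma v_k=(e_i-x_0)+\gamma(\nabla f_i(x_k)-\nabla f_i(0)),$$
$$e_i^+-x_0=u_k-\gamma(\nabla f_i(x_k)-\nabla f_i(0)).$$
The mean minimizes the sum of squared distances, so
$$N\le2T+2\omega R,\qquad\mathbb ET^+\le2U/n+2\omega G\le2\omega R. \tag{14}$$

### Step 4: contraction

Let $P(x)=\|x\|^2+16M(x)$, so that $\|x\|^2\le P(x)\le193\|x\|^2$. By (7) and (9),
$$\mathbb EP(x_n)\le P(x_0)-R+1558N .$$
By (8),
$$\mathbb EP(x_n)\le193R/(\gamma\mu)+1544N+386\omega R .$$
Add $s$ times the second inequality to the first. Put $K=3116(1+s)$, and use (14) and $193s/(\gamma\mu)\le\frac12$. Then
$$(1+s)\,\mathbb E[P(x_n)+KT^+]\le P(x_0)+KT-\Big(\frac12-\omega\big[386s+K+2(1+s)K\big]\Big)R .$$
The square bracket on the right is at most $9734(1+s)^2$, so the last term can be dropped. Thus $P+KT$ contracts in expectation by the factor $1+s$ in each epoch. Initially $P+KT\le K\mathcal E_0$. This proves (1).

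### Step 5: parts (a) and (b)

For (a) with $n\ge80000$, apply (1) with $s=\min\{1,\gamma\mu/400\}$.

For $n<80000$ we have $\gamma L<1$, and a crude argument suffices. Let $W=\frac1n\sum_i\|e_i\|^2$ at the start of an epoch. Nonexpansiveness gives $\|e_{\pi_k}^+\|\le\|x_k\|$. The point $x_k$ is the mean of the current $e_i$, and $\mathbb E\|e_{\pi_j}\|^2=W$ for every $j$. By induction on $k$, $\mathbb E\|e_{\pi_k}^+\|^2\le W$.

For $k=0$, cocoercivity gives the stronger bound
$$\mathbb E\|e_{\pi_0}^+\|^2\le\|x_0\|^2-\gamma\langle\nabla f(x_0),x_0\rangle\le(1-\gamma\mu)W .$$
Hence $\mathbb EW^+\le(1-\gamma\mu/n)W$, and so $\mathbb E\|x^{tn}\|^2\le n(1-\gamma\mu/n)^t\mathcal E_0$. Since $n$ is bounded by an absolute constant, (a) follows.

For (b), let $C_0=3.2\cdot10^7$. If $\kappa\le n<C_0\kappa$, use (a). Otherwise take $s=(n/(C_0\kappa))^{1/3}\ge1$ and $\gamma=400s/\mu$. The hypotheses of (1) hold, and $\log(1+s)=\Omega(\rho)$. ∎

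## 5. Proof of Theorem 2

Put $A=1/(2s)$ and $\ell=\theta L$. The definitions and $s\le s_*$ give
$$\theta=\frac1{1+A},\qquad\gamma\mu\ge2s,\qquad\eta\ell\le\frac1{70(1+s)},\qquad\frac A{2L}=35(1+s)\eta. \tag{15}$$
Condition on the state $(x,w,(g_i))$ at the start of an epoch, and mark the next state by $+$. Define
$$S=\frac1n\sum_i\|g_i-\nabla f_i(w)\|^2,\qquad Q=\frac12\|x\|^2+\gamma Af(w),\qquad\Phi=Q+5\gamma\eta S .$$
We show that $(1+s)\mathbb E\Phi^+\le\Phi$.

The functions
$$h_i(p)=(1+A)f_i(\theta p+(1-\theta)w)-\langle g_i,p\rangle$$
are convex and $\ell$-smooth. We have $v_k=\nabla h_{\pi_k}(p_k)=\nabla f_{\pi_k}(y_k)-g_{\pi_k}$ and $p_{k+1}=p_k-\eta v_k-\eta\bar g$. So Lemma 5 applies with $\alpha=0$. In this section put
$$G=\frac1n\sum_k\mathbb E\|\nabla f_{\pi_k}(y_k)-\nabla f_{\pi_k}(w)\|^2,\qquad J=\frac1{n^2}\sum_{i,k}\mathbb E\|\nabla f_i(y_k)-\nabla f_i(w^+)\|^2 .$$

**Progress in one epoch.** Since $x_{k+1}=p_k-\eta v_k$ and $x_k=p_k+\eta\bar g$,
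$$\tfrac12\|x_{k+1}\|^2-\tfrac12\|x_k\|^2\le-\eta\langle v_k+\bar g,p_k\rangle+\tfrac12\eta^2\|v_k\|^2 .$$
Since $p_k=y_k+A(y_k-w)$, convexity and (2) give, for $i=\pi_k$,
$$\langle v_k,p_k\rangle\ge h_i(p_k)-f_i(0)-Af_i(w)+\frac A{2L}\|\nabla f_i(y_k)-\nabla f_i(w)\|^2 .$$
Also $h(p_k)+\langle\bar g,p_k\rangle=(1+A)f(y_k)$. Summing over $k$ and applying Lemma 5(ii),
$$\tfrac12\mathbb E\|x_n\|^2+\frac{\gamma(1+A)}n\sum_k\mathbb Ef(y_k)+\frac{\gamma A}{2L}G\le Q+2\gamma\eta V. \tag{16}$$

Apply (2) to each $f_i$ with $a=w^+$ and $b=y_k$, and average over $i$ and $k$. The linear terms cancel because $w^+$ is the mean of the $y_k$. Hence
$$\frac1n\sum_k\mathbb Ef(y_k)\ge\mathbb Ef(w^+)+\frac J{2L}. \tag{17}$$

By convexity of the squared norm and $\gamma\mu\ge2s$,
$$\frac{1+s}2\|x^+\|^2\le\frac12\|x_n\|^2+\frac s2\|w^+\|^2\le\frac12\|x_n\|^2+\frac\gamma2f(w^+).$$
Because $(1+s)A=A+\frac12$, it follows that
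$$(1+s)Q^+\le\tfrac12\|x_n\|^2+\gamma(1+A)f(w^+).$$
Combining this with (15)–(17),
$$(1+s)\mathbb EQ^+\le Q+\gamma\eta\big[2V-35(1+s)(G+J)\big]. \tag{18}$$

**Accuracy of the table.** For every $i$ and $k$,
$$g_i^+-\nabla f_i(w^+)=[g_i^+-\nabla f_i(w)]+[\nabla f_i(w)-\nabla f_i(y_k)]+[\nabla f_i(y_k)-\nabla f_i(w^+)].$$
Take the root mean square over $i$, $k$ and the permutation. The first and third brackets give $\sqrt G$ and $\sqrt J$. By Lemma 5(iii) with $c_i=\nabla f_i(w)-g_i$, the second gives at most $\sqrt G+2\eta\ell\sqrt V$. Therefore
$$\mathbb ES^+\le\big(2\sqrt G+\sqrt J+2\eta\ell\sqrt V\big)^2\le6\big(G+J+4\eta^2\ell^2V\big).$$
By (15), $120(1+s)\eta^2\ell^2\le\frac12$. Also $V\le2G+2S$. Hence
$$2V+5(1+s)\mathbb ES^+\le\tfrac52V+30(1+s)(G+J)\le5S+35(1+s)(G+J).$$
Together with (18), this proves $(1+s)\mathbb E\Phi^+\le\Phi$.

**Conclusion.** Initially $S=0$ and $\frac12\|x^0\|^2\le f(x^0)/\mu\le\gamma Af(x^0)$. So the initial potential is at most $2\gamma Af(x^0)$. Since $\Phi\ge\gamma Af(w)$ always holds, the stated rate follows. Finally,
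$$e^\rho=1+s_*\sqrt{280(1+s_*)}\le1+17s_*(1+s_*)\le(1+s_*)^{17}.\qquad∎$$

*Remark.* Resetting $g_i=\nabla f_i(w)$ after each epoch sets $S=0$, which only lowers $\Phi$. Theorem 2 therefore also holds for a variant that stores no table and uses $3n$ gradients per epoch.

## 6. Proof of Theorem 3

We use a doubling scheme in which each round aims to double the number of correct digits found so far.

**Procedure.** Stop if a point with zero gradient is found. Set $\hat x_0=x^0$, and write
$$D_m=\log\frac{\|\nabla f(x^0)\|^2}{\|\nabla f(\hat x_m)\|^2},\qquad\lambda_m=\log\frac{8^mn}\delta .$$
Round $m=1,2,\dots$ has three steps.

1. Define $s_m$ by $2^m\log(1+s_m)=2(D_{m-1}+\lambda_m)$.
2. Run accelerated shuffled MISO from $x^0$ with parameter $s_m$ for $2^m$ epochs. Compute $\nabla f$ at its output $w$.
3. Let $\hat x_m$ be whichever of $w$ and $\hat x_{m-1}$ has the smaller gradient norm.

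The first $m$ rounds cost at most $4n2^m$. The sequence $D_m$ is nonnegative and nondecreasing.

**Analysis.** Condition on the earlier rounds, and suppose that $s_m\le s_*$. Since $s_m\ge2^{-m}$, the definition of $s_*$ gives $\kappa\le n4^m/280$. Theorem 2 and the inequalities $2\mu(f-f^*)\le\|\nabla f\|^2\le2L(f-f^*)$ give
$$\mathbb E\|\nabla f(w)\|^2\le2\kappa e^{-2(D_{m-1}+\lambda_m)}\|\nabla f(x^0)\|^2 .$$
By Markov's inequality, $D_m\ge2D_{m-1}+\lambda_m$ except with probability at most $2\kappa e^{-\lambda_m}\le\delta2^{-m}$. With probability at least $1-\delta$, no such exception occurs in any round. We work on this event.

Let $H_m=D_m+\lambda_m$ and $r=\log(1+s_*)$. We claim that $H_m\ge2^{m-1}r$ for all $m$. For $m=0$ this holds because $1+s_*\le1+\sqrt{n/280}\le n$. For $m\ge1$ there are two cases.

- If $s_m\le s_*$, then $H_m\ge2(D_{m-1}+\lambda_m)\ge2H_{m-1}$.
- If $s_m>s_*$, then $H_m\ge D_{m-1}+\lambda_m=2^{m-1}\log(1+s_m)>2^{m-1}r$.

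The claim follows by induction. With $t=2^m$ and $r\ge\rho/17$, it gives
$$\frac{f(\hat x_m)-f^*}{f(x^0)-f^*}\le\kappa e^{-D_m}\le\frac{\kappa nt^3}\delta e^{-\rho t/34}.$$
Now $n\le\kappa e^{2\rho}$. Also $t^3e^{-\rho t/68}=O(\rho^{-3})=O(\kappa^{3/2})$, since $\rho\ge1/(2\sqrt\kappa)$. The relative error is therefore
$$O\big(\kappa^{7/2}\delta^{-1}e^{2\rho-\rho t/68}\big).$$
It is at most $\epsilon$ once $t\ge C\big(1+\rho^{-1}\log(\kappa/(\epsilon\delta))\big)$, for an absolute constant $C$. ∎

## 7. Proof of Proposition 4

(a) On $\mathbb R^2$, let $f_i(x)=\frac\mu2\|x\|^2$ for $i\ge2$, and
$$f_1(x)=\frac\mu2\|x\|^2+\frac{L-\mu}4(x_1-x_2)^2-x_1 .$$
The optimality conditions force $x_2^*\ne0$. Start from $\phi_i^0=0$. Until index 1 is sampled, every table entry has second coordinate zero. Index 1 is missed for $tn$ steps with probability $(1-1/n)^{tn}\ge4^{-t}$. Take $c=(x_2^*)^2$.

(b) On $(\ell_2)^n$, start from $x^0=0$ and let
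$$f_i(x)=\frac\mu2\|x\|^2+\frac{L-\mu}8\Big[(1-x_{i,1})^2+\sum_{j\ge1}(x_{i,j}-x_{i,j+1})^2\Big].$$
The minimizer is $x^*_{i,j}=q^j$, where $q\in(0,1)$ solves $q^{-1/2}-q^{1/2}=2\sqrt{n/(\kappa-1)}$. Thus
$$q^{-1/2}\le1+3\sqrt{n/\kappa}\le e^{3\rho}.$$
After $m_i$ queries to $f_i$, block $i$ of every available vector is supported on its first $m_i$ coordinates. If $\sum_im_i=tn$, Jensen's inequality gives
$$\frac{\|x-x^*\|^2}{\|x^*\|^2}\ge\frac1n\sum_iq^{2m_i}\ge q^{2t}\ge e^{-12\rho t}.\qquad∎$$

## References

1. X. Qian, A. Sailanbayev, K. Mishchenko, P. Richtárik. MISO is making a comeback with better proofs and rates. arXiv:1906.01474.
2. J. Mairal. Optimization with first-order surrogate functions. ICML 2013.
3. A. Defazio, T. Caetano, J. Domke. Finito: a faster, permutable incremental gradient method for big data problems. ICML 2014.
4. G. Lan, Y. Zhou. An optimal randomized incremental gradient method. Math. Program., 2018.
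5. Z. Allen-Zhu. Katyusha: the first direct acceleration of stochastic gradient methods. JMLR, 2018.
6. G. Lan, Z. Li, Y. Zhou. A unified variance-reduced accelerated gradient method for convex optimization. arXiv:1905.12412.
7. R. Hannah, Y. Liu, D. O'Connor, W. Yin. Breaking the span assumption yields fast finite-sum minimization. NeurIPS 2018.
8. C. Song, Y. Jiang, Y. Ma. Variance reduction via accelerated dual averaging for finite-sum optimization. arXiv:2006.10281.
9. J. Tang, M. Golbabaee, F. Bach, M. Davies. Rest-Katyusha: exploiting the solution's structure via scheduled restart schemes. arXiv:1803.02246.
10. A. Mokhtari, M. Gürbüzbalaban, A. Ribeiro. Surpassing gradient descent provably: a cyclic incremental method with linear convergence rate. SIAM J. Optim., 2018.
11. X. Huang, K. Yuan, X. Mao, W. Yin. Improved analysis and rates for variance reduction under without-replacement sampling orders. arXiv:2104.12112.
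12. G. Malinovsky, A. Sailanbayev, P. Richtárik. Random reshuffling with variance reduction: new analysis and better rates. arXiv:2104.09342.
13. O. Shamir. Without-replacement sampling for stochastic gradient methods. NeurIPS 2016.
14. Z. Liu. Random reshuffling for smooth convex optimization: dominates stochastic gradient descent. arXiv:2611.07406.
15. H. Lin, J. Mairal, Z. Harchaoui. A universal catalyst for first-order optimization. arXiv:1506.02186.
16. Y. Arjevani. Limitations on variance-reduction and acceleration schemes for finite sum optimization. arXiv:1706.01686.
17. D. Nagaraj, P. Jain, P. Netrapalli. SGD without replacement: sharper rates for general smooth convex functions. ICML 2019.
18. D. Davis, D. Drusvyatskiy. Stochastic model-based minimization of weakly convex functions. SIAM J. Optim., 2019.
19. M. Zamani, F. Glineur. Exact convergence rate of the last iterate in subgradient methods. Preprint, 2023.
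20. K. Zhou, F. Shang, J. Cheng. A simple stochastic variance reduced algorithm with fast convergence rates. ICML 2018.
21. B. Ying, K. Yuan, A. H. Sayed. Variance-reduced stochastic learning under random reshuffling. arXiv:1708.01383.

**Credit for the design of the accelerated method.** The coupling $y=\theta p+(1-\theta)w$ is the negative momentum of [5], in the form used in [20]. Reusing the previous epoch's average gradient is an idea from [21].
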